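\documentclass[10pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\ip}[2]{({#1}\,|\,{#2})}
\newcommand{\menge}[2]{\big\{{#1}\mid{#2}\big\}}
\newcommand{\RR}{\mathbb R}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\thalb}{\tfrac12}
\newcommand{\To}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbar}{\overline{q_A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spand}{span}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\theenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
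\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily On Asplund Decompositions of Monotone Linear Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A monotone matrix is the gradient of a convex function plus a skew matrix.
Bauschke, Wang and Yao [\emph{SIAM J.\ Optim.}~20 (2010), pp.~2636--2652]
proved that a maximal monotone linear relation $A$ on a reflexive Banach
space is a subdifferential operator plus a skew operator exactly when
$\dom A\subseteq\dom A^*$. They left open when, and how, $A$ can be
decomposed in the weaker sense of Asplund, where the second summand need
only be irreducible.

We show that no hypothesis is needed: every maximal monotone linear relation
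on every real Banach space has an Asplund decomposition. We construct the
decomposition, determine when it is unique, and recover the criterion above
as the case of a skew remainder. Two examples in Hilbert space mark the
limits of the theorem. A decomposition over $\dom A$ may have to be
nonlinear, and an arbitrarily small bounded perturbation of a linear operator
can be maximal monotone and have no Asplund decomposition at all.
\end{abstract}

\section{Introduction}

Asplund \cite{Asplund} proposed to analyze a maximal monotone operator by
removing from it as large a subdifferential operator as possible. What is
left is called irreducible, or acyclic. His existence theorem, revisited in
\cite{Borwein,BW}, concerns operators whose domain has nonempty interior.
Borwein and Wiersma \cite{BW} studied the stronger requirement that the
remainder be skew. In finite dimensions the subject has recently been taken
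up by Lee, Ryu and Yun \cite{LRY}, who use such decompositions to accelerate
algorithms, and by Shugart \cite{Shugart}, who shows that a sum of
irreducible operators can be reducible.

The interior condition excludes all unbounded linear operators. For a maximal
monotone linear relation $A$ on a reflexive space, Bauschke, Wang and Yao
\cite[Theorem~5.1]{BWY} showed that a Borwein-Wiersma decomposition exists if
and only if $\dom A\subseteq\dom A^*$, in which case $A$ is also Asplund
decomposable \cite[Corollary~3.4]{BWY}. They also gave a sufficient condition
for $A$ itself to be irreducible \cite[Theorem~3.2]{BWY}. Yao's thesis
\cite{Yao} continues this study in general Banach spaces. To characterize
Asplund decomposability and to construct the decomposition is posed as a
problem in \cite[Section~7]{BWY}, where it is noted to be open already for
densely defined linear operators in Hilbert space.

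We solve this problem for all maximal monotone linear relations in all real
Banach spaces: \emph{an Asplund decomposition always exists}
(Theorem~\ref{t:main}). Let $\qbar$ be the lower semicontinuous hull of the
quadratic function of $A$. If $\dom A\subseteq\dom\partial\qbar$, then
$\partial\qbar$ serves as the subdifferential part. Otherwise $A$ can be made
irreducible by removing, apart from a normal cone operator, the
subdifferential of a convex function with arbitrarily small Lipschitz
constant. One may then ask whether \emph{every} maximal monotone operator is
Asplund decomposable. This is false, even in separable Hilbert space
(Theorem~\ref{t:counter}).

Section~\ref{s:aux} transfers the problem to a Hilbert space attached to $A$.
Section~\ref{s:rigid} provides the main tool, a proximal mapping from which
only its own multiples can be split off. Existence is proved in
Section~\ref{s:main} and uniqueness is settled in Section~\ref{s:unique}.
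In Section~\ref{s:char} we locate the Borwein-Wiersma decomposable relations
and the irreducible operators within this picture. The two counterexamples
occupy Section~\ref{s:hilbert}, and Section~\ref{s:concl} sums up.

Our notation is that of \cite{BWY}, except that reflexivity is not assumed:
\begin{equation*}
\text{$X$ is an arbitrary real Banach space, paired with its dual $X^*$ by
$\scal{\cdot}{\cdot}$.}
\end{equation*}
An operator $A\colon X\To X^*$ is \emph{monotone} if
$\scal{x-y}{x^*-y^*}\geq0$ for all $(x,x^*),(y,y^*)$ in its graph $\gra A$,
and \emph{maximal monotone} if in addition it has no proper monotone
extension. It is a \emph{linear relation} if $\gra A$ is a linear subspace.
A linear relation is \emph{skew} if $\scal{x}{x^*}=0$ on its graph. Its
\emph{adjoint}, which we always take in $X\times X^*$, is given by
\[
\gra A^*:=\menge{(y,y^*)\in X\times X^*}
{\scal{x}{y^*}=\scal{y}{x^*}\text{ for all }(x,x^*)\in\gra A}.
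\]
A mapping $S\colon D\to X^*$ is identified with the operator that is empty
off $D$. We write $\Gamma(X)$ for the set of proper lower semicontinuous
convex functions from $X$ to $\RX$, $\iota_C$ for the indicator function of a
set $C$, and $C^\perp$ for its annihilator. The symbols $\partial f$, $f^*$
and $\overline f$ denote the subdifferential, the Fenchel conjugate and the
lower semicontinuous hull of $f$.

\begin{definition}[Borwein-Wiersma decomposition \cite{BW,BWY}]
A \emph{Borwein-Wiersma decomposition} of $A\colon X\To X^*$ is an identity
$A=\partial f+S$ in which $f\in\Gamma(X)$ and $S$ is skew and at most
single-valued.
\end{definition}

\begin{definition}[Asplund decomposition \cite{Asplund,BWY}]\label{d:asplund}
A monotone operator $S\colon X\To X^*$ is \emph{irreducible} if
$\ran(\partial g)|_{\dom S}$ is a singleton whenever $S=\partial g+R$ with
$g\in\Gamma(X)$ and $R$ monotone. An \emph{Asplund decomposition} of $A$ is
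an identity $A=\partial f+S$ in which $f\in\Gamma(X)$ and $S$ is monotone and
irreducible.
\end{definition}

Definition~\ref{d:asplund} allows $S$ to be set-valued and to take values
outside $\dom A$, where they do not affect the sum. The decompositions that
we construct satisfy a stricter requirement.

\begin{definition}[tight decomposition]\label{d:tight}
Let $A=\partial f+S$, where $f\in\Gamma(X)$ and $S\colon\dom A\to X^*$ is
monotone. This decomposition is \emph{tight} if, for every $g\in\Gamma(X)$
and every selection $w\colon\dom A\to X^*$ of $\partial g$ such that $S-w$ is
monotone,
\[
(\forall x,y\in\dom A)\quad \scal{x-y}{wx-wy}=0.
\]
\end{definition}

Tight decompositions are Asplund decompositions (Lemma~\ref{l:tight}). For
maximal monotone linear relations that are densely defined or act in a
Hilbert space, they are exactly the Asplund decompositions with
$S\colon\dom A\to X^*$ (Remark~\ref{r:tight}).

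\section{Auxiliary results on monotone linear relations}\label{s:aux}

The first lemma rests on the paramonotonicity of subdifferentials, as does
\cite[Theorem~3.2]{BWY}.

\begin{lemma}\label{l:tight}
Every tight decomposition is an Asplund decomposition.
\end{lemma}
\begin{proof}
Let $S$ be as in Definition~\ref{d:tight}, and let $S=\partial g+R$ with
$g\in\Gamma(X)$ and $R$ monotone. Since $S$ is single-valued,
$\partial g(x)$ is a singleton $\{wx\}$ for $x\in\dom S$, and $S-w$ is
monotone. Take $x,y\in\dom S$. By tightness, the inequalities
$g(y)-g(x)\geq\scal{y-x}{wx}$ and $g(x)-g(y)\geq\scal{x-y}{wy}$ add up to
$0\geq0$, so both are equalities. Hence $wx\in\partial g(y)=\{wy\}$.
\end{proof}

From here on,
\begin{equation*}
\text{$A\colon X\To X^*$ is a maximal monotone linear relation and
$D:=\dom A$.}
\end{equation*}
We shall use the well known formula
\begin{equation}\label{e:coset}
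(\forall (x,x^*)\in\gra A)\quad Ax=x^*+A0=x^*+D^\perp.
\end{equation}
Indeed, if $z^*\in A0$, then $\scal{x}{x^*+tz^*}\geq0$ for all
$(x,x^*)\in\gra A$ and $t\in\RR$, so $z^*\in D^\perp$. If $z^*\in D^\perp$,
then $\gra A\cup\{(0,z^*)\}$ is monotone, so $z^*\in A0$.

By \eqref{e:coset}, $\scal{y}{Ax}$ is a well defined number for $x,y\in D$.
Set $q_A(x):=\thalb\scal{x}{Ax}$ on $D$ and $q_A:=+\infty$ elsewhere.
Factoring out the null space of this nonnegative quadratic form and
completing, we obtain a Hilbert space $H$, with inner product
$\ip{\cdot}{\cdot}$, and a linear mapping $J\colon D\to H$ with dense range
such that
\begin{equation}\label{e:J}
(\forall x,y\in D)\quad
\ip{Jx}{Jy}=\thalb\scal{x}{Ay}+\thalb\scal{y}{Ax}.
\end{equation}
Define the linear relation $J^*\colon H\To X^*$, the subspace $E$ and the
projector $P$ by
\begin{gather*}
J^*\xi:=\menge{x^*\in X^*}{(\forall z\in D)\ \scal{z}{x^*}=\ip{Jz}{\xi}},\\
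E:=\dom J^*,\qquad
P:=\text{the orthogonal projector of $H$ onto $\overline E$}.
\end{gather*}
By the Hahn-Banach theorem, $\xi\in E$ if and only if $z\mapsto\ip{Jz}{\xi}$
is continuous on $D$ for the norm of $X$. In that case $J^*\xi$ is a coset of
$D^\perp$.

Item~\ref{p:dict2} below is Simon's description of the regular part of a
quadratic form \cite{Simon}; see also \cite{HdS}. We include the short proof.

\begin{proposition}\label{p:dict}
For every $x\in D$ we have:
\begin{enumerate}
\item\label{p:dict1} $x\in\dom A^*\Leftrightarrow Jx\in E$.
\item\label{p:dict2} $\qbar(x)=\thalb\|PJx\|^2$.
\item\label{p:dict3} $\partial\qbar(x)=J^*PJx$.
\end{enumerate}
In particular, $D\subseteq\dom\partial\qbar$ if and only if
$PJ(D)\subseteq E$.
\end{proposition}
\begin{proof}
\ref{p:dict1}: The point $x$ lies in $\dom A^*$ if and only if
$z\mapsto\scal{x}{Az}=2\ip{Jz}{Jx}-\scal{z}{Ax}$ is continuous on $D$. The
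last term is always continuous in $z$.

\ref{p:dict2}: If $q_A^*(x^*)<+\infty$, then scaling $z$ in
$\scal{z}{x^*}\leq\thalb\|Jz\|^2+q_A^*(x^*)$ gives
$\scal{z}{x^*}^2\leq2q_A^*(x^*)\|Jz\|^2$ on $D$. Thus $x^*\in J^*\xi$ for some
$\xi\in E$. Conversely, if $x^*\in J^*\xi$, then
$q_A^*(x^*)=\thalb\|\xi\|^2$ because $J(D)$ is dense. Since $q_A$ is convex
and nonnegative,
\[
\qbar(x)=\sup_{x^*\in X^*}\big(\scal{x}{x^*}-q_A^*(x^*)\big)
=\sup_{\xi\in E}\big(\ip{Jx}{\xi}-\thalb\|\xi\|^2\big)=\thalb\|PJx\|^2.
\]

\ref{p:dict3}: By the preceding computation,
$\qbar(x)+q_A^*(x^*)=\scal{x}{x^*}$ if and only if $x^*\in J^*\xi$ for some
$\xi\in E$ with $\thalb\|PJx\|^2+\thalb\|\xi\|^2=\ip{PJx}{\xi}$, that is, with
$\xi=PJx$.
\end{proof}

We say that a nonexpansive mapping $T\colon H\to H$ \emph{represents}
$S\colon D\to X^*$ if
\begin{equation}\label{e:rep}
(\forall x,y\in D)\quad \scal{x-y}{Sx-Sy}=\ip{TJx-TJy}{Jx-Jy}.
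\end{equation}
For instance, $\Id$ represents every selection of $A$. For mappings $G,T$ of
a Hilbert space into itself we write $G\prec T$ if, for all $\xi$ and $\eta$,
\begin{equation}\label{e:prec}
\tfrac14\|G\xi-G\eta\|^2\leq\ip{G\xi-G\eta}{\xi-\eta}
\leq\ip{T\xi-T\eta}{\xi-\eta}.
\end{equation}
Note that then $T\xi=T\eta$ implies $G\xi=G\eta$. The next lemma is a variant
of the Baillon-Haddad theorem \cite{BH}.

\begin{lemma}[transfer]\label{l:transfer}
Let $T$ represent $S\colon D\to X^*$, let $g\in\Gamma(X)$, and let
$w\colon D\to X^*$ be a selection of $\partial g$ such that $S-w$ is monotone.
Then there is a Lipschitz mapping $G\colon H\to\overline E$ such that $G0=0$,
$G\prec T$ and
\begin{equation}\label{e:transfer}
(\forall x\in D)\quad wx-w0\in J^*GJx.
\end{equation}
In particular, $GJ(D)\subseteq E$. Moreover, for $x,z\in D$ the function
$t\mapsto g(x+tz)$ is differentiable, with derivative $\scal{z}{w(x+tz)}$.
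\end{lemma}
\begin{proof}
Let $x,y,z\in D$ and put $\Delta(x,y):=\scal{x-y}{wx-wy}$. By hypothesis,
\begin{equation}\label{e:Delta}
0\leq\Delta(x,y)\leq\ip{TJx-TJy}{Jx-Jy}\leq\|Jx-Jy\|^2.
\end{equation}
Adding the three inequalities
\begin{gather*}
g(x+z)\geq g(y)+\scal{x+z-y}{wy},\qquad
g(x)\geq g(x+z)-\scal{z}{w(x+z)},\\
g(y)\geq g(x)+\scal{y-x}{wx},
\end{gather*}
we get
$\scal{z}{wy-wx}\leq\Delta(x+z,x)+\Delta(x,y)\leq\|Jz\|^2+\Delta(x,y)$.
This remains true when $z$ is replaced by $tz$, $t\in\RR$. Hence
\begin{equation}\label{e:BH}
\scal{z}{wx-wy}^2\leq4\|Jz\|^2\Delta(x,y).
\end{equation}
With $y=0$, this yields a unique $\xi_x\in H$ such that $wx-w0\in J^*\xi_x$.
Clearly $\xi_x\in E$, $\xi_0=0$ and $\Delta(x,y)=\ip{\xi_x-\xi_y}{Jx-Jy}$.
By \eqref{e:BH} and \eqref{e:Delta},
$\|\xi_x-\xi_y\|^2\leq4\Delta(x,y)\leq4\|Jx-Jy\|^2$. Therefore
$Jx\mapsto\xi_x$ is well defined and extends to a Lipschitz mapping
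$G\colon H\to\overline E$. The inequalities \eqref{e:prec} hold on $J(D)$,
and so on $H$. Finally, $\scal{z}{w(x+tz)}$ is a subgradient of
$t\mapsto g(x+tz)$, and it depends continuously on $t$ by
\eqref{e:transfer}. It is thus the derivative.
\end{proof}

\section{Rigid proximal mappings}\label{s:rigid}

In this section $H$ may be any real Hilbert space. Johansen \cite{Johansen}
and Bronshtein \cite{Bronshtein} found that, in dimension two or more, a rich
pattern of affine pieces can force every convex summand of a convex function
to be a multiple of it, up to an affine function. We need the same effect for
a function whose gradient is Lipschitz and differs from the identity only by
vectors in a prescribed, possibly very thin, set.

\begin{fact}[Moreau]\label{f:moreau}
\emph{(See \cite{Moreau}.)}
Let $u\colon H\to\RR$ be convex and continuous. Then
$T:=(\Id+\partial u)^{-1}$ is a monotone nonexpansive mapping of $H$ onto $H$,
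and $\varphi(\xi):=\min_{p\in H}\big(u(p)+\thalb\|\xi-p\|^2\big)$ is convex
and differentiable, with $\nabla\varphi=\Id-T$.
\end{fact}

For separable $H$ the following lemma is just Gram-Schmidt
orthogonalization. The general case uses the projection technique of Amir and
Lindenstrauss \cite{AL}.

\begin{lemma}\label{l:onb}
Let $K\subseteq H$ be nonempty, bounded, closed, convex and symmetric. Then
$\spand K$ contains an orthonormal basis of $M:=\overline{\spand}\,K$.
\end{lemma}
\begin{proof}
We use induction on the least cardinality $\kappa$ of a dense subset of $M$.
If $\kappa$ is countable, orthogonalize a dense sequence of $K$. Let $\kappa$
be uncountable and let $(\xi_\beta)_{\beta<\kappa}$ be dense in $M$. As $K$
is weakly compact, for each $\xi\in M$ we can choose a maximizer $m(\xi)$ of
$\ip{\xi}{\cdot}$ over $K$, with $m(0)=0$. For $\beta\leq\kappa$, let
$Q_\beta$ be the smallest $\mathbb Q$-linear subspace of $M$ that contains
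$\{\xi_\gamma\mid\gamma<\beta\}$ and is invariant under $m$. Let $M_\beta$ be
its closure and $P_\beta$ the orthogonal projector onto $M_\beta$. The sets
$Q_\beta$ increase with $\beta$ and have cardinality less than $\kappa$ when
$\beta<\kappa$. At a limit ordinal, $Q_\beta$ is the union of its
predecessors. Since $M_0=\{0\}$ and $M_\kappa=M$,
\begin{equation}\label{e:sum}
M=\bigoplus_{\beta<\kappa}(M_{\beta+1}\ominus M_\beta).
\end{equation}
For $\xi\in Q_\beta$ and $\eta\in K$ we have
\[
\ip{\xi}{P_\beta\eta}=\ip{\xi}{\eta}\leq\ip{\xi}{m(\xi)}
\leq\sup_{\zeta\in K\cap M_\beta}\ip{\xi}{\zeta}.
\]
The inequality between the outer terms extends to all $\xi\in M_\beta$ by
continuity, so $P_\beta\eta\in K\cap M_\beta$ by separation. Hence
$K_\beta:=\thalb(P_{\beta+1}-P_\beta)(K)$ is contained in $K$. It is weakly
compact, convex and symmetric, and its closed span is
$M_{\beta+1}\ominus M_\beta$. Apply the induction hypothesis to each
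$K_\beta$ and use \eqref{e:sum}.
\end{proof}

The source of all rigidity in this paper is the following observation.

\begin{lemma}[flat directions]\label{l:flat}
Let $G\prec T$. Let $v\in H$ and let $(\xi_t)_{t\in[0,1]}$ be points of $H$
such that $T(\xi_t+v)=T(\xi_t-v)=T\xi_t$ for every $t$. Suppose that
$t\mapsto\xi_t$ or $t\mapsto T\xi_t$ is affine. Then
$\ip{G\xi_1-G\xi_0}{v}=0$.
\end{lemma}
\begin{proof}
We have $G(\xi_s\pm v)=G\xi_s$. Monotonicity of $G$ therefore gives
$\ip{G\xi_s-G\xi_t}{\xi_s\pm v-\xi_t}\geq0$, whence
\[
|\ip{G\xi_s-G\xi_t}{v}|\leq\ip{G\xi_s-G\xi_t}{\xi_s-\xi_t}
\leq\ip{T\xi_s-T\xi_t}{\xi_s-\xi_t}.
\]
Take $s=i/n$ and $t=(i-1)/n$, and sum over $i=1,\dots,n$. On the right, one
factor is independent of $i$ and the other telescopes. Thus
$|\ip{G\xi_1-G\xi_0}{v}|\leq\frac1n\ip{T\xi_1-T\xi_0}{\xi_1-\xi_0}$ for every
$n$.
\end{proof}

\begin{theorem}[rigidity]\label{t:rigid}
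Let $K\subseteq H$ be bounded, closed, convex and symmetric, and suppose that
$M:=\overline{\spand}\,K$ has dimension at least two. Then there is a
continuous convex function $u\colon H\to\RR$ for which
$T:=(\Id+\partial u)^{-1}$ has these properties:
\begin{enumerate}
\item\label{t:rigid1} $T0=0$, $T\neq\Id$, and $\ran(\Id-T)\subseteq K$.
\item\label{t:rigid2} If $G\colon H\to M$ satisfies $G0=0$ and $G\prec T$,
then $G=\theta P_MT$ for some $\theta\in\RR$, where $P_M$ is the orthogonal
projector onto $M$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma~\ref{l:onb} there is an orthogonal family $(v_\alpha)_{\alpha\in I}$
in $K$, with $0<\|v_\alpha\|\leq1$, whose closed span is $M$. Write
$p_\alpha:=\ip{p}{v_\alpha}$ for $p\in H$, so that
$\sum_\alpha p_\alpha^2\leq\|p\|^2$. For integers $k\geq1$ and rationals $c>0$
put
\begin{align}
a_{k,c}(p)&:=\frac1k\sup\Big\{\sum_{\alpha\in F}(|p_\alpha|-c)\;\Big|\;
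F\subseteq I,\ 0\leq|F|\leq k\Big\},\label{e:a}\\
b_c(p)&:=\frac12\max\Big\{0,\ \sup_{\alpha\neq\beta}
\big(|p_\alpha|+|p_\beta|\big)-c\Big\}.\label{e:b}
\end{align}
Enumerate all these functions as $u_1,u_2,\dots$ and set
\begin{equation}\label{e:u}
u:=\sum_{n\geq1}2^{-n}u_n.
\end{equation}

\ref{t:rigid1}: Each $u_n$ is nonnegative, vanishes at $0$, and is a supremum
of affine functions whose gradients lie in $K$. Hence
$u_n(p)-u_n(p')\leq\sup_{\zeta\in K}\ip{\zeta}{p-p'}$. So the series
converges and $u$ satisfies the same inequality. Consequently $u$ is convex
and Lipschitz, and $\ran(\Id-T)=\ran\partial u\subseteq K$. Since $0$
minimizes $u$ and $u$ is not constant, $T0=0$ and $T\neq\Id$.

\ref{t:rigid2}: Since $T$ is onto and $G$ is constant on its fibres,
$G=\Phi T$ for some $\Phi\colon H\to M$ with $\Phi0=0$. By \eqref{e:prec} and
\ref{t:rigid1},
\[
\tfrac14\|\Phi p-\Phi p'\|^2\leq\|p-p'\|\big(\|p-p'\|+\diam K\big),
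\]
so $\Phi$ is continuous. We determine $\Phi$ in three steps.

\emph{Step 1. If some $u_n$ has, at every point of a segment $[p,p']$, two
subgradients whose difference is a fixed vector $v$, then
$\ip{\Phi p}{v}=\ip{\Phi p'}{v}$.}

Put $r_t:=(1-t)p+tp'$ and $\delta:=2^{-n-1}$. The function $u-2^{-n}u_n$ is
convex and continuous, so it has a subgradient at $r_t$. Therefore
$\partial u(r_t)$ contains a segment $[y_t-\delta v,y_t+\delta v]$. For
$\xi_t:=r_t+y_t$ we get $T(\xi_t\pm\delta v)=T\xi_t=r_t$, and
Lemma~\ref{l:flat} applies.

\emph{Step 2. For every $\alpha\in I$ there is a continuous function
$\gamma_\alpha\colon\RR\to\RR$, with $\gamma_\alpha(0)=0$, such that
$\ip{\Phi p}{v_\alpha}=\gamma_\alpha(p_\alpha)$ for all $p\in H$.}

Let $p_\alpha=p'_\alpha$, and assume first that $c:=|p_\alpha|$ is a positive
rational. For $r\in H$, the set $F(r):=\{\beta\in I\mid|r_\beta|\geq c\}$ is
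finite. Let $k:=|F(p)\cup F(p')|$. If $r\in[p,p']$, then
$\alpha\in F(r)\subseteq F(p)\cup F(p')$. So the supremum defining
$a_{k,c}(r)$ is attained both at $F(r)$ and at
$F(r)\smallsetminus\{\alpha\}$. This gives two subgradients of $a_{k,c}$ at
$r$ with difference $v_\alpha/k$. By Step~1,
$\ip{\Phi p}{v_\alpha}=\ip{\Phi p'}{v_\alpha}$. For any other value of
$p_\alpha=p'_\alpha$, translate $p$ and $p'$ by the same small multiple of
$v_\alpha$ and use the continuity of $\Phi$. Thus
$\gamma_\alpha(s):=\ip{\Phi(sv_\alpha/\|v_\alpha\|^2)}{v_\alpha}$ is as
required.

\emph{Step 3. There is $\theta\in\RR$ such that $\gamma_\alpha(s)=\theta s$
for all $\alpha$ and $s$.}

Fix $\alpha\neq\beta$, signs $\sigma,\tau\in\{-1,1\}$ and a rational $c>0$.
On the segment
\[
\Big\{\sigma s\frac{v_\alpha}{\|v_\alpha\|^2}
+\tau t\frac{v_\beta}{\|v_\beta\|^2}\;\Big|\;s,t\geq0,\ s+t=c\Big\},
\]
the function $b_c$ agrees with its two affine minorants $0$ and
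$p\mapsto\thalb(\sigma p_\alpha+\tau p_\beta-c)$. By Step~1,
$\ip{\Phi p}{\sigma v_\alpha+\tau v_\beta}$ is constant there. Comparing with
the two endpoints and using Step~2, we obtain
\[
\sigma\gamma_\alpha(\sigma s)+\tau\gamma_\beta(\tau t)
=\sigma\gamma_\alpha\big(\sigma(s+t)\big)
=\tau\gamma_\beta\big(\tau(s+t)\big).
\]
By continuity, this holds for all $s,t\geq0$. Since $|I|\geq2$, the second
equality shows that $\gamma(s):=\sigma\gamma_\alpha(\sigma s)$, $s\geq0$,
depends on neither $\alpha$ nor $\sigma$. The first then reads
$\gamma(s)+\gamma(t)=\gamma(s+t)$. As $\gamma$ is continuous,
$\gamma(s)=\theta s$ for some $\theta$, and Step~3 follows.

By Steps~2 and~3, $\Phi p-\theta p$ is orthogonal to every $v_\alpha$. Hence
$\Phi=\theta P_M$.
\end{proof}

\section{Asplund decompositions}\label{s:main}

We return to the space $H$ attached to $A$ and prove the main result.

\begin{theorem}[existence of Asplund decompositions]\label{t:main}
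Every maximal monotone linear relation $A\colon X\To X^*$ on a real Banach
space is Asplund decomposable. More precisely:
\begin{enumerate}
\item\label{t:main1} If $\dom A\subseteq\dom\partial\qbar$, then $A$ has a
tight decomposition
\[
A=\partial\qbar+S,
\]
where $S$ is linear and $\scal{x}{Sx}=2q_A(x)-2\qbar(x)$ for $x\in\dom A$.
\item\label{t:main2} If $\dom A\not\subseteq\dom\partial\qbar$, then for every
$\eps>0$ there are a convex $\eps$-Lipschitz function $f\colon X\to\RR$ and a
tight decomposition
\[
A=\partial\big(f+\iota_{\overline{\dom A}}\big)+S.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we shall find $F\in\Gamma(X)$ and a monotone nonexpansive
mapping $T\colon H\to H$ such that
\begin{gather}
(\forall x\in D)\quad\partial F(x)=J^*(\Id-T)Jx\neq\varnothing,
\label{e:need1}\\
\big[\,G\colon H\to\overline E,\quad G0=0,\quad G\prec T,\quad
GJ(D)\subseteq E\,\big]\quad\Rightarrow\quad G=0.\label{e:need2}
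\end{gather}
This suffices. Indeed, let $L$ and $v$ be selections on $D$ of $A$ and of
$\partial F$, and put $S:=L-v$. Both $Ax$ and $\partial F(x)$ are cosets of
$D^\perp$ when $x\in D$, so $A=\partial F+S$. By \eqref{e:J} and
\eqref{e:need1}, $T$ represents $S$; in particular, $S$ is monotone. If $g$
and $w$ are as in Definition~\ref{d:tight}, then the mapping $G$ of
Lemma~\ref{l:transfer} vanishes by \eqref{e:need2}. So $wx-w0\in D^\perp$ for
all $x\in D$, and the decomposition is tight. By Lemma~\ref{l:tight}, it is
an Asplund decomposition.

\ref{t:main1}: Take $F:=\qbar$ and $T:=\Id-P$.
Proposition~\ref{p:dict}\ref{p:dict3} gives \eqref{e:need1}. Let $G$ be as in
\eqref{e:need2}, let $\xi\in H$, and put $\eta:=\xi-P\xi$. Then $T\xi=T\eta$,
so $G\xi=G\eta$. Since $\eta\perp\overline E$, we have
$\frac14\|G\eta\|^2\leq\ip{G\eta}{\eta}=0$. This proves \eqref{e:need2}. Using
a Hamel basis of $D$, we may choose $L$ and $v$ linear. Then $S$ is linear,
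and $\scal{x}{Sx}=\|Jx\|^2-\|PJx\|^2=2q_A(x)-2\qbar(x)$.

\ref{t:main2}: Now $PJ(D)\not\subseteq E$ by Proposition~\ref{p:dict}. In
particular $E$ is not closed, so it is infinite-dimensional. The set
\[
K:=\menge{\xi\in H}{\|\xi\|\leq1\text{ and }
(\forall z\in D)\ |\ip{Jz}{\xi}|\leq\eps\|z\|}
\]
is bounded, closed, convex and symmetric, and $\spand K=E$. Let $u$ and $T$
be given by Theorem~\ref{t:rigid}, and let $\varphi$ be as in
Fact~\ref{f:moreau}. Since $\nabla\varphi=\Id-T$ takes its values in $K$, the
convex function $\varphi\circ J$ is $\eps$-Lipschitz on $D$. Hence
\[
f(x):=\inf_{y\in D}\big(\varphi(Jy)+\eps\|x-y\|\big)
\]
is a convex $\eps$-Lipschitz extension of $\varphi\circ J$ to $X$. Put
$F:=f+\iota_{\overline D}$ and let $x\in D$. As $f$ is continuous,
$x^*\in\partial F(x)$ if and only if
$\scal{z}{x^*}\leq\varphi(Jx+Jz)-\varphi(Jx)$ for all $z\in D$. As $\varphi$
is convex and differentiable, this means that
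$x^*\in J^*\nabla\varphi(Jx)$. Since $K\subseteq E$, we have \eqref{e:need1}.

Let $G$ be as in \eqref{e:need2}. By Theorem~\ref{t:rigid}\ref{t:rigid2},
$G=\theta PT$ for some $\theta\in\RR$. For $x\in D$, the vector $(\Id-T)Jx$
lies in $E$ and is thus fixed by $P$. Therefore
\[
\theta PJx=GJx+\theta(\Id-T)Jx\in E.
\]
Since $PJ(D)\not\subseteq E$, this forces $\theta=0$, and \eqref{e:need2}
follows.
\end{proof}

\begin{remark}
In case~\ref{t:main2}, the function $f$ is given explicitly through
\eqref{e:a}--\eqref{e:u} once the family $(v_\alpha)$ is chosen. If $A$ is
also densely defined, then it is single-valued by \eqref{e:coset}, and the
irreducible operator $S$ satisfies $\|Ax-Sx\|\leq\eps$ for every
$x\in\dom A$.
\end{remark}

\section{Uniqueness results}\label{s:unique}

By \cite[Theorem~4.8]{BWY}, a Borwein-Wiersma decomposition determines its
subdifferential part on $\dom A$. In a tight decomposition a constant can
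always be moved from one summand to the other. Up to this ambiguity,
uniqueness is exactly what separates the two cases of Theorem~\ref{t:main}.

\begin{theorem}[uniqueness criterion]\label{t:unique}
These two conditions are equivalent:
\begin{enumerate}
\item\label{t:unique1} $\dom A\subseteq\dom\partial\qbar$.
\item\label{t:unique2} For any two tight decompositions
$A=\partial f_1+S_1=\partial f_2+S_2$ there is $x^*\in X^*$ such that
$\partial f_1=x^*+\partial f_2$ on $\dom A$.
\end{enumerate}
\end{theorem}
\begin{proof}
``\ref{t:unique1}$\Rightarrow$\ref{t:unique2}'': Let $A=\partial f+S$ be
tight. It is enough to compare $\partial f$ with $\partial\qbar$. Let $L$ and
$v$ be selections on $D$ of $A$ and of $\partial\qbar$, and put $w:=L-S$. By
\eqref{e:coset}, $\partial f(x)=wx+D^\perp$ for $x\in D$. Since $L-w$ is
monotone, Lemma~\ref{l:transfer} provides $G\colon H\to\overline E$ with
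$G\prec\Id$ and \eqref{e:transfer}. From
$\frac14\|G\xi-GP\xi\|^2\leq\ip{G\xi-GP\xi}{\xi-P\xi}=0$ we get $G=GP$. Hence
\[
\ip{G\xi-G\eta}{\xi-\eta}=\ip{GP\xi-GP\eta}{P\xi-P\eta}\leq\|P\xi-P\eta\|^2.
\]
By Proposition~\ref{p:dict}\ref{p:dict3} and \eqref{e:transfer}, it follows
that $d:=v-w$ is monotone.

Consider $h:=\qbar-f$ on $D$. By Proposition~\ref{p:dict} and
Lemma~\ref{l:transfer}, the derivative of $h$ at $x\in D$ in the direction
$z\in D$ is $\scal{z}{d(x)}$. So $h$ is convex. Consequently
$g:=\sup_{x\in D}\big(h(x)+\scal{\cdot-x}{d(x)}\big)$ belongs to $\Gamma(X)$
and agrees with $h$ on $D$, and $d$ is a selection of $\partial g$. Moreover,
$S-d=L-v$ is monotone, being represented by $\Id-P$. Tightness now gives
$\scal{x-y}{d(x)-d(y)}=0$ for $x,y\in D$. Thus $h$ is affine along every line
in $D$, hence affine on $D$, and so $d(x)-d(0)\in D^\perp$. We conclude that
$\partial f=\partial\qbar-d(0)$ on $D$.

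``\ref{t:unique2}$\Rightarrow$\ref{t:unique1}'': Suppose that
\ref{t:unique1} fails. For $\eps>0$, let $F_\eps$ and $T_\eps$ be the objects
constructed in the proof of Theorem~\ref{t:main}\ref{t:main2}. Since
$\partial F_\eps(0)=D^\perp$ for every $\eps$, condition \ref{t:unique2}
gives $\partial F_\eps=\partial F_1$ on $D$. By \eqref{e:need1},
$|\ip{Jz}{(\Id-T_1)Jx}|\leq\eps\|z\|$ for all $x,z\in D$ and all $\eps>0$.
Hence $T_1=\Id$, contrary to Theorem~\ref{t:rigid}\ref{t:rigid1}.
\end{proof}

\begin{remark}\label{r:tight}
Suppose that there is a continuous linear projection $\pi$ of $X$ onto
$\overline D$, as is the case when $D$ is dense or $X$ is a Hilbert space.
Then every Asplund decomposition $A=\partial f+S$ with $S\colon D\to X^*$ is
tight. To see this, let $g$ and $w$ be as in Definition~\ref{d:tight} and let
$L$ be a selection of $A$. Then $L-w=(L-S)+(S-w)$ is monotone. By the last
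assertion of Lemma~\ref{l:transfer}, any subgradient of $g\circ\pi$ at
$x\in D$ agrees with $wx$ on $D$. It also vanishes on $\ker\pi$. Thus
$\partial(g\circ\pi)(x)=\{\pi^*wx\}$, and
$S=\partial(g\circ\pi)+(S-\pi^*w)$ with $S-\pi^*w$ monotone. As $S$ is
irreducible, $\pi^*w$ is constant, so $\scal{x-y}{wx-wy}=0$ on $D$.
\end{remark}

\section{Characterizations}\label{s:char}

The equivalence of the first two conditions below is due to Bauschke, Wang
and Yao \cite[Theorem~5.1]{BWY}; for nonreflexive spaces, see \cite{Yao}. We
derive it in order to show where it sits in Theorem~\ref{t:main}.

\begin{corollary}[Borwein-Wiersma decomposability]\label{c:BW}
These three conditions are equivalent:
\begin{enumerate}
\item\label{c:BW1} $A$ has a Borwein-Wiersma decomposition.
\item\label{c:BW2} $\dom A\subseteq\dom A^*$.
\item\label{c:BW3} $\dom A\subseteq\dom\partial\qbar$, and $\qbar=q_A$ on
$\dom A$.
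\end{enumerate}
\end{corollary}
\begin{proof}
We first note that if $f\in\Gamma(X)$ and $w\colon D\to X^*$ is a
\emph{linear} selection of $\partial f$, then
\begin{equation}\label{e:symm}
(\forall x,z\in D)\quad\scal{z}{wx}=\scal{x}{wz}.
\end{equation}
Indeed, integration along $[0,x]$ gives $f(x)=f(0)+\thalb\scal{x}{wx}$ on
$D$. So the derivative of $f$ at $x$ in the direction $z$ is
$\thalb\scal{z}{wx}+\thalb\scal{x}{wz}$, and it must equal $\scal{z}{wx}$.

``\ref{c:BW1}$\Rightarrow$\ref{c:BW2}'': Let $A=\partial f+S$ with $S$ skew
and at most single-valued, let $L$ be a linear selection of $A$, and put
$w:=L-S$. By \eqref{e:symm} and \eqref{e:J}, $wx\in J^*Jx$ for $x\in D$.
Apply Proposition~\ref{p:dict}\ref{p:dict1}.

``\ref{c:BW2}$\Rightarrow$\ref{c:BW3}'': We have $J(D)\subseteq E$, hence
$P=\Id$. Apply Proposition~\ref{p:dict}.

``\ref{c:BW3}$\Rightarrow$\ref{c:BW1}'': The operator $S$ of
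Theorem~\ref{t:main}\ref{t:main1} is skew.
\end{proof}

For densely defined linear operators, the sufficient condition of
\cite[Theorem~3.2]{BWY} can now be replaced by an exact one.

\begin{corollary}[irreducibility]
Suppose that $\dom A$ is dense. Then $A$ is irreducible if and only if
$\qbar=0$ on $\dom A$.
\end{corollary}
\begin{proof}
By Proposition~\ref{p:dict}\ref{p:dict2}, the condition says that $E=\{0\}$.
If it holds, then $\partial\qbar=\{0\}$ on $D$, and $S=A$ in
Theorem~\ref{t:main}\ref{t:main1}. If it fails, take a unit vector $\xi\in E$
and $x^*\in J^*\xi$, and set $g:=\thalb\scal{\cdot}{x^*}^2$. Then
$A-\nabla g$ is monotone, and $\nabla g$ is not constant on $D$.
\end{proof}

The next result will show that the nonlinear construction of
Section~\ref{s:rigid} cannot be avoided.

\begin{proposition}[linear remainders]\label{p:linear}
Suppose that $J(\dom A\cap\dom A^*)$ is dense in $H$. If $A=\partial f+S$ is
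an Asplund decomposition and $S\colon\dom A\to X^*$ is linear, then $S$ is
skew, and so $\dom A\subseteq\dom A^*$.
\end{proposition}
\begin{proof}
Let $L$ be a linear selection of $A$ and put $w:=L-S$. By \eqref{e:symm},
\[
c(x,z):=\thalb\scal{z}{Sx}+\thalb\scal{x}{Sz}=\ip{Jx}{Jz}-\scal{z}{wx}
\qquad(x,z\in D),
\]
and $0\leq c(z,z)\leq\|Jz\|^2$. Fix $x\in D\cap\dom A^*$. Since $Jx\in E$,
there is $x^*\in X^*$ with $c(x,\cdot)=\scal{\cdot}{x^*}$ on $D$. Suppose
that $c(x,x)>0$, and set $g:=\scal{\cdot}{x^*}^2/(2c(x,x))$. By the
Cauchy-Schwarz inequality for $c$, the operator $S-\nabla g$ is monotone. But
$\nabla g(x)=x^*\neq0=\nabla g(0)$, which contradicts irreducibility. Hence
the seminorm $z\mapsto\sqrt{c(z,z)}$ vanishes on $D\cap\dom A^*$. It is
bounded by $\|Jz\|$, so by density it vanishes on $D$. Thus $S$ is skew, and
Corollary~\ref{c:BW} applies.
\end{proof}

\section{When $X$ is the Hilbert space $\ell^2\times\RR$}\label{s:hilbert}

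In this section $X=X^*=\ell^2\times\RR$, $\lambda_k:=2^k$ for $k\geq1$, and
\[
D:=\menge{(x,s)\in X}{(\lambda_kx_k-s)_k\in\ell^2}.
\]
If $(x,s)\in D$, then $(\lambda_kx_k)_k$ is bounded, so $x\in\ell^1$. The
subspace $D$ contains $(e_k,0)$, where $e_k$ is the $k$th unit vector, and the
points $z_t:=((t/\lambda_k)_k,t)$ for $t\in\RR$. It is therefore dense.

Call a sequence $r=(r_k)$ of functions from $\RR$ to $\RR$ \emph{admissible}
if $r_k$ and $d_k\colon t\mapsto\lambda_kt-r_k(t)$ are nondecreasing for
every $k$, and
\begin{equation}\label{e:adm}
(\forall t\in\RR)\quad\big(d_k(t/\lambda_k)\big)_k\in\ell^2.
\end{equation}
Each $r_k$ is then Lipschitz. For such a sequence and $(x,s)\in D$, put
\[
B_r(x,s):=\Big(\big(r_k(x_k)-s\big)_k,\ \sum_kx_k\Big).
\]

\begin{lemma}\label{l:max}
If $r$ is admissible, then $B_r$ maps $D$ into $X$ and is maximal monotone.
For $z=(x,s)$ and $z'=(x',s')$ in $D$,
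\begin{equation}\label{e:Br}
\scal{z-z'}{B_rz-B_rz'}=\sum_k\big(r_k(x_k)-r_k(x_k')\big)(x_k-x_k').
\end{equation}
\end{lemma}
\begin{proof}
If $|\lambda_kx_k|\leq N$, then
$|d_k(x_k)|\leq|d_k(N/\lambda_k)|+|d_k(-N/\lambda_k)|$. So by \eqref{e:adm},
\begin{equation}\label{e:dk}
\sup_k|\lambda_kx_k|<\infty\quad\Rightarrow\quad(d_k(x_k))_k\in\ell^2.
\end{equation}
Hence $B_r(D)\subseteq X$. In the left side of \eqref{e:Br} the terms
containing $s-s'$ cancel. This gives the formula, and shows that $B_r$ is
monotone.

By Minty's theorem \cite{Minty}, it remains to prove that $\Id+B_r$ is onto.
Let $(y,a)\in X$. For $s\in\RR$, let $x_k(s)$ be the solution $t$ of
$t+r_k(t)=y_k+s$. It is continuous and nondecreasing in $s$. Given $m>0$, put
$N:=m+\|y\|+1$. For all large $k$ we have $|d_k(\pm N/\lambda_k)|\leq1$, and
then, for all $s\in[-m,m]$,
\[
r_k(-N/\lambda_k)\leq-N+1\leq y_k+s\leq N-1\leq r_k(N/\lambda_k).
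\]
For these $k$ and $s$ it follows that $|x_k(s)|\leq N/\lambda_k$. Thus
$\sum_kx_k(s)$ converges locally uniformly to a continuous nondecreasing
function, and there is an $s$ with $s+\sum_kx_k(s)=a$. Put $x_k:=x_k(s)$.
Then $(\lambda_kx_k)_k$ is bounded, and
$\lambda_kx_k-s=y_k-x_k+d_k(x_k)$ is square summable by \eqref{e:dk}. So
$(x,s)\in D$ and $(\Id+B_r)(x,s)=(y,a)$.
\end{proof}

\begin{example}[a linear operator that needs nonlinear summands]\label{ex:A}
Define
\[
A\colon D\to X\colon(x,s)\mapsto\Big((\lambda_kx_k-s)_k,\ \sum_kx_k\Big).
\]
Then $A$ is linear and maximal monotone, and it falls under
Theorem~\ref{t:main}\ref{t:main2}. In every Asplund decomposition
$A=\partial f+S$ with $\dom S=D$, neither summand is affine on $D$.
\end{example}
\begin{proof}
Maximal monotonicity is Lemma~\ref{l:max} with $r_k(t)=\lambda_kt$. By
\eqref{e:Br}, we may take $H=\ell^2$ and $J(x,s)=(\sqrt{\lambda_k}x_k)_k$.
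Testing the definition of $J^*$ on the points $(e_k,0)$ and $z_1$, we find
\begin{equation}\label{e:Jstar}
E=\menge{\xi\in\ell^2}{(\sqrt{\lambda_k}\xi_k)_k\in\ell^2},\qquad
J^*\xi=\big((\sqrt{\lambda_k}\xi_k)_k,0\big).
\end{equation}
Hence $P=\Id$, and a point $(x,s)\in D$ satisfies $J(x,s)\in E$ exactly when
$s=0$. By Proposition~\ref{p:dict}, $z_1$ lies in neither
$\dom\partial\qbar$ nor $\dom A^*$, while $J(D\cap\dom A^*)$ is dense in $H$.
Both summands of a decomposition are single-valued on $D$, because $A$ is. If
one of them were affine, then $S$ would be. After moving the constant $S0$
into $\partial f$, we would contradict Proposition~\ref{p:linear}.
\end{proof}

We finally show that linearity cannot be dropped from Theorem~\ref{t:main}.
Here Definition~\ref{d:asplund} is used in its full generality, with no
restriction on the domain of the irreducible part.

\begin{theorem}[an operator without Asplund decomposition]\label{t:counter}
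Let $A$ be as in Example~\ref{ex:A} and let $\eps>0$. Then there is a maximal
monotone operator $B\colon D\to X$ that satisfies $\|Bz-Az\|\leq\eps$ for all
$z\in D$ and is not Asplund decomposable.
\end{theorem}
\begin{proof}
Choose dense open sets $U_k\subseteq\RR$ of Lebesgue measure at most
$\eps4^{-k}$. Let $\chi_k$ equal $0$ on $U_k$ and $1$ elsewhere, and put
\[
\rho_k(t):=\lambda_k\int_0^t\chi_k.
\]
Then $|\lambda_kt-\rho_k(t)|\leq\eps2^{-k}$, and $\rho$ is admissible. So
$B:=B_\rho$ is maximal monotone, and $\|Bz-Az\|\leq\eps$ on $D$. By
\eqref{e:Br}, $B$ is represented by the nonexpansive mapping
\[
T\colon\ell^2\to\ell^2\colon\xi\mapsto
\big(\rho_k(\xi_k/\sqrt{\lambda_k})/\sqrt{\lambda_k}\big)_k.
\]
Suppose that $B=\partial f+S$, where $f\in\Gamma(X)$ and $S\colon X\To X$ is
monotone. We show that $S$ is not irreducible. Since $B$ is single-valued,
both summands are single-valued on $D$, say $\partial f(z)=\{wz\}$. As $B-w$
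is monotone, Lemma~\ref{l:transfer} provides a Lipschitz mapping $G\prec T$
with $G0=0$ and \eqref{e:transfer}.

\emph{Step 1. The mapping $w$ acts coordinatewise.}
Let $\xi,\eta\in\ell^2$ satisfy $\xi_k=\eta_k\in\sqrt{\lambda_k}\,U_k$. Since
$\rho_k$ is locally constant on $U_k$, there is $\delta>0$ such that
$T(\zeta\pm\delta e_k)=T\zeta$ for all $\zeta\in[\xi,\eta]$.
Lemma~\ref{l:flat} gives $(G\xi)_k=(G\eta)_k$. As $U_k$ is dense and $G$ is
continuous, the same holds whenever $\xi_k=\eta_k$. By \eqref{e:transfer} and
\eqref{e:Jstar}, there are thus functions $\omega_k\colon\RR\to\RR$, with
$\omega_k(0)=0$, such that
\begin{equation}\label{e:w}
(\forall(x,s)\in D)\quad w(x,s)=w0+\big((\omega_k(x_k))_k,0\big).
\end{equation}

\emph{Step 2. $S=B_r-w0$ for an admissible sequence $r$.}
Put $r_k:=\rho_k-\omega_k$. Monotonicity of $w$ and of $B-w$ on the line
$\RR(e_k,0)$ shows that $\omega_k$ and $r_k$ are nondecreasing. Hence so is
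$d_k(t)=(\lambda_kt-\rho_k(t))+\omega_k(t)$. Evaluating \eqref{e:w} at $z_t$
gives $(\omega_k(t/\lambda_k))_k\in\ell^2$, and \eqref{e:adm} follows. So $r$
is admissible, and $S=B_r-w0$ on $D$. By Lemma~\ref{l:max} this restriction
of $S$ is already maximal monotone, so it is all of $S$.

\emph{Step 3. $S$ is not irreducible.}
We have $r_k(0)=0$, while $r_k(1/\lambda_k)=1-d_k(1/\lambda_k)\to1$. Thus
some $r_j$ is not constant. The function $g(x,s):=\int_0^{x_j}r_j$ is convex
and differentiable on $X$, and $\nabla g$ is not constant on $D$. Let $r'$ be
the admissible sequence obtained from $r$ by replacing $r_j$ with $0$. Then
$S=\nabla g+(B_{r'}-w0)$, and the second summand is (even maximal) monotone.
\end{proof}

\section{Conclusion}\label{s:concl}

For a maximal monotone linear relation, the condition
$\dom A\subseteq\dom A^*$ of \cite{BWY} decides only whether the remainder
can be skew. An irreducible remainder is always available, in every real
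Banach space. The weaker condition $\dom A\subseteq\dom\partial\qbar$ decides
whether the subdifferential part of a tight decomposition is unique up to a
constant. When it fails, there are tight decompositions whose subdifferential
part is arbitrarily close to the normal cone operator of $\overline{\dom A}$,
and there may be no linear one. For nonlinear operators, Asplund's theorem
does not survive the removal of the interior condition, even for
single-valued operators on a dense subspace of a separable Hilbert space.

\begin{thebibliography}{99}

\bibitem{AL}
D.~Amir and J.~Lindenstrauss, ``The structure of weakly compact sets in
Banach spaces'', \emph{Annals of Mathematics} 88 (1968), pp.~35--46.

\bibitem{Asplund}
E.~Asplund, ``A monotone convergence theorem for sequences of nonlinear
mappings'', in \emph{Nonlinear Functional Analysis}, Proceedings of Symposia
in Pure Mathematics 18, Part~1, American Mathematical Society, 1970,
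pp.~1--9.

\bibitem{BH}
J.-B.~Baillon and G.~Haddad, ``Quelques propri\'et\'es des op\'erateurs
angle-born\'es et $n$-cycliquement monotones'', \emph{Israel Journal of
Mathematics} 26 (1977), pp.~137--150.

\bibitem{BWY}
H.H.~Bauschke, X.~Wang, and L.~Yao, ``On Borwein-Wiersma decompositions of
monotone linear relations'', \emph{SIAM Journal on Optimization} 20 (2010),
pp.~2636--2652. Numbering as in arXiv:0912.2772.

\bibitem{Borwein}
J.M.~Borwein, ``Asplund decompositions of monotone operators'',
\emph{ESAIM: Proceedings} 17 (2007), pp.~19--25.

\bibitem{BW}
J.M.~Borwein and H.~Wiersma, ``Asplund decomposition of monotone operators'',
\emph{SIAM Journal on Optimization} 18 (2007), pp.~946--960.

\bibitem{Bronshtein}
E.M.~Bronshtein, ``Extremal convex functions'', \emph{Siberian Mathematical
Journal} 19 (1978), pp.~6--12.

\bibitem{HdS}
S.~Hassi and H.~de Snoo, ``Representing maps for semibounded forms and their
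Lebesgue type decompositions'', arXiv:2401.00584.

\bibitem{Johansen}
S.~Johansen, ``The extremal convex functions'', \emph{Mathematica
Scandinavica} 34 (1974), pp.~61--68.

\bibitem{LRY}
J.~Lee, E.K.~Ryu, and C.~Yun, ``Nesterov acceleration with operator
decomposition'', arXiv:2604.11105, 2026.

\bibitem{Minty}
G.J.~Minty, ``Monotone (nonlinear) operators in Hilbert space'',
\emph{Duke Mathematical Journal} 29 (1962), pp.~341--346.

\bibitem{Moreau}
J.-J.~Moreau, ``Proximit\'e et dualit\'e dans un espace hilbertien'',
\emph{Bulletin de la Soci\'et\'e Math\'ematique de France} 93 (1965),
pp.~273--299.

\bibitem{Shugart}
H.~Shugart, ``Acyclic monotone operators are not closed under addition'',
arXiv:2604.22570, 2026.

\bibitem{Simon}
B.~Simon, ``A canonical decomposition for quadratic forms with applications
to monotone convergence theorems'', \emph{Journal of Functional Analysis} 28
(1978), pp.~377--385.

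\bibitem{Yao}
L.~Yao, \emph{On Monotone Linear Relations and the Sum Problem in Banach
Spaces}, Ph.D.\ thesis, University of British Columbia, 2011.

\end{thebibliography}

\end{document}
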